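\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\IH}{\mathit{IH}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

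\title{Effective integral weight-monodromy for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective form of the weight-monodromy conjecture with integral coefficients, for smooth set-theoretic complete intersections in projective smooth toric varieties over $p$-adic fields. One integer, bounded in terms of the equations, clears the denominators of the monodromy $\mathfrak{sl}_2$-triple for all $\ell\neq p$. This strengthens theorems of Scholze and K.~Ito.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monodromy pairing of an abelian variety with semistable reduction is nondegenerate, and its cokernel is the component group of the N\'eron model, \cite[Exp.~IX]{SGA7}. In higher degrees, the counterpart of nondegeneracy is Deligne's weight-monodromy conjecture, \cite{DeligneICM}. This paper is about the counterpart of the cokernel. We bound it effectively for all varieties for which Scholze proved the conjecture.

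Let $k$ be a finite extension of $\Q_p$, with ramification index $e$ and residue field $\F_q$. Let $Y/k$ be proper and smooth, let $\ell\neq p$, and put
\[
\Lambda=H^i(Y_{\bar k},\Z_\ell)/\mathrm{torsion}\ ,\quad V=\Lambda[1/\ell]\ .
\]
A geometric Frobenius $\Phi\in G_k$ gives a decomposition $V=\bigoplus V_j$, where $V_j$ has weight $i+j$. Let $H$ act on $V_j$ as multiplication by $j$, and let $N$ be the monodromy operator. The conjecture says that $N^j:V_j\to V_{-j}$ is bijective for $j\geq 0$. Equivalently, $N$ and $H$ belong to an $\mathfrak{sl}_2$-triple $(N,H,N^+)$, which is then unique.

\begin{definition}\label{DefDenominator} Assume that the triple exists. An integer $c\geq 1$ is a denominator for $(\Lambda,\Phi)$ if $cN$, $cH$ and $cN^+$ preserve $\Lambda$. It is a denominator for $\Lambda$ if this holds for every $\Phi$.
\end{definition}

Assume that $Y$ is a geometrically connected set-theoretic complete intersection in a projective smooth toric variety. Scholze, \cite[Theorem 9.6]{Scholze}, proved that the triple exists. K.~Ito, \cite[Theorem 1.3]{ItoTorsion}, proved the analogue of the conjecture with $\F_\ell$-coefficients for all but finitely many $\ell$. His proof uses Cadoret's version of Weil II for ultraproducts. It gives no bound on the exceptional primes, nor on the failure at these primes. The following is a special case of our result.

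\begin{thm}\label{ThmGlobal} Let $Y\subset \PP^{n+1}_\Q$ be a smooth hypersurface, given by a form of degree $d$ with integer coefficients and discriminant $\Delta$. There is an integer
\[
c\leq \exp\big((2|\Delta|)^C\big)
\]
which is a denominator for $H^n(Y_{\bar\Q_p},\Z_\ell)$ for all pairs of primes $p\neq \ell$. Here $C$ is effectively computable from $n$ and $d$.
\end{thm}

In general, the valuation of the discriminant is replaced by an integer which we call the depth of the equations, see Definition \ref{DefDepth}. It is always finite, and it is defined by membership in explicit ideals. For a scheme-theoretic complete intersection whose Jacobian ideal contains the $v$-th power of a uniformizer, the depth is at most $2v+1$.

\begin{thm}\label{ThmMain} Let $X_\Sigma$ be a projective smooth toric variety with torus-invariant divisors $D_1,\ldots,D_r$. There is a constant $C$, effectively computable from $\Sigma$ and the $D_j$, with the following property.

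Let $k$ be any finite extension of any $\Q_p$. Let $Y\subset X_{\Sigma,k}$ be a geometrically connected smooth subvariety of codimension $r$, which is set-theoretically the zero locus of integral sections $f_j$ of $\OO(D_j)$ of depth at most $m$. Then there is an integer $c$ with
\[
\log_q c\leq \big(2m\,p^{\lfloor m/e\rfloor}\big)^C
\]
which is a denominator for $H^i(Y_{\bar k},\Z_\ell)/\mathrm{torsion}$ for all $i$ and all $\ell\neq p$.
\end{thm}

Let $\pr_j$ be the projection onto $V_j$.

\begin{cor}\label{CorModL} After enlarging $C$, one can choose $c$ so that also $c\,\pr_j$ and $c\,(N^j)^{-1}\pr_{-j}$ preserve $\Lambda$, where $(N^j)^{-1}:V_{-j}\to V_j$. In particular, if $\ell\nmid c$, then $\Lambda=\bigoplus(\Lambda\cap V_j)$, and the monodromy filtration of $N$ on $\Lambda/\ell$ is the reduction of the weight filtration.
\end{cor}

The last assertion is an effective form of Ito's theorem. For projective space, the method also gives a statement in which no prime $\ell\neq p$ is lost.

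\begin{thm}\label{ThmSummand} Let $Y\subset\PP^{n+r}_k$, $n\geq 1$, be a smooth scheme-theoretic complete intersection of multidegree $(d_j)$ and depth at most $m$. There is a smooth complete intersection $Z\subset \PP^{n+r}$ over $\F_q(t)$, of multidegree $(p^{\lfloor m/e\rfloor}d_j)$, such that $H^n(Y_{\bar k},\Z_\ell)$ is a direct summand of $H^n(Z_{\overline{\F_q(t)}},\Z_\ell)$ for every $\ell\neq p$. This is equivariant for the common absolute Galois group of $k(\varpi^{1/p^\infty})$ and $\F_q((t))$, where $\varpi\in k$ is a uniformizer.
\end{thm}

The Tate curve shows that $c$ has to grow at least linearly with $m$. The statement one would like to have is a polynomial bound $c\leq (qm)^C$. In Section \ref{SecLarge} we prove a polynomial bound for hypersurfaces of given degree and dimension, when $p$ lies outside a finite set. We do not prove it for the remaining $p$, where Theorem \ref{ThmMain} is doubly exponential in $m$. Nor do we prove new cases of the conjecture with $\Q_\ell$-coefficients. For such cases see \cite{Wear}, \cite{ItoZou} and \cite{Nakkajima}; for a local version see \cite{HansenZavyalov}, and for $\ell=p$ see \cite{BKV}.

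Let us describe the proof. Its plan is Scholze's: one tilts a tubular neighborhood of $Y$, and finds an algebraic variety $Z$ of characteristic $p$ inside the tilt. Three steps have to be replaced by quantitative ones.

The first is Deligne's theorem in equal characteristic. Suppose that $N$ and $H$ are integral, and that $N^+$ has exact denominator $\ell^b$. Then $\ell^bN^+$ is invariant under inertia modulo $\ell^b$, and Frobenius multiplies it by $q$. Its tensor square gives a class of weight $4$ in the compactly supported cohomology modulo $\ell^b$ of a sheaf of weight $0$ on a curve. That cohomology is killed by a polynomial which does not depend on $\ell$ and whose roots have weight at most $2$. Hence $\ell^b$ divides an explicit nonzero integer. This combines the tensor power argument of \cite[1.8]{WeilII} with Gabber's idea, \cite{Gabber}, of controlling torsion by coprime Frobenius polynomials. We apply it to the intersection cohomology of $Z$, whose size is controlled by \cite{SFFK}. This avoids an alteration.

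The second step is the choice of the tubular neighborhood. Its existence is due to Huber, \cite{HuberFiniteness}, and uniformity in $\ell$ to K.~Ito, \cite{ItoUniform}. We compute a radius by Newton's method, using the Jacobian ideal of Elkik, \cite{Elkik}.

The third step is the approximation lemma, \cite[Lemma 6.5]{Scholze}. We use the division algorithm in Witt vectors of Kedlaya and Liu, \cite[\S 3.3, \S 3.6]{KedlayaLiu}, and count the $p$-th roots that it extracts. The output is a polynomial over $\F_q[t]$ of controlled degree.

\section{The monodromy triple}

Let $E$ be a local field with residue field $\F_q$, of either characteristic, and let $\rho:G_E\to\mathrm{GL}(V)$ be a continuous representation on a finite-dimensional $\Q_\ell$-vector space. A generator of $\Z_\ell(1)$ gives a surjection $t_\ell:I_E\to\Z_\ell$. By Grothendieck's theorem,
\[
\rho(\sigma)=\rho_0(\sigma)\exp(t_\ell(\sigma)N)\quad (\sigma\in I_E)\ ,
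\]
where $N$ is nilpotent and $\rho_0$ is a representation with finite image commuting with $N$. For a geometric Frobenius $\Phi$, we have $\Phi N\Phi^{-1}=q^{-1}N$.

We call $V$ monodromy-pure of weight $i$ if $V=\bigoplus V_j$, where $V_j$ is $\Phi$-stable with eigenvalues Weil numbers of weight $i+j$, and $N^j:V_j\cong V_{-j}$ for $j\geq 0$. Then we have $H$ as above, and an operator $N^+$ of degree $2$ with $[N^+,N]=H$. It is unique, since in the $\mathfrak{sl}_2$-module $\End(V)$ the map $\ad\,N$ is injective in degree $2$. Changing the generator of $\Z_\ell(1)$ multiplies $N$ and $N^+$ by units. Thus Definition \ref{DefDenominator} makes sense for any stable lattice in $V$.

\begin{lem}\label{LemTriple} Let $V$ be monodromy-pure.
\begin{enumerate}
\item Every $G_E$-endomorphism of $V$ commutes with $N$, $H$ and $N^+$. In particular, direct summands of $V$ are monodromy-pure, with the induced triple.
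\item We have $\Phi N^+\Phi^{-1}=qN^+$. For $\sigma\in I_E$ and $s=t_\ell(\sigma)$, we have
\[
\sigma N^+\sigma^{-1}=N^+-sH-s^2N\ .
\]
\item If $c$ is a denominator for $(\Lambda,\Phi)$, then $(q-1)^2c$ is a denominator for $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof} If $x$ commutes with $N$ and $H$, then $[x,N^+]$ has degree $2$ and commutes with $N$, so it vanishes. This gives (i).

The first formula in (ii) follows from uniqueness. Some power of $\Phi$ centralizes the finite group $\rho_0(I_E)$. Hence this group commutes with $H$, and therefore with $N^+$. Finally, conjugation by $\exp(sN)$ sends
\begin{equation}\label{EqConj}
(N,H,N^+)\quad\text{to}\quad(N,\ H+2sN,\ N^+-sH-s^2N)\ .
\end{equation}

For (iii), take another Frobenius $\Phi\sigma$. Then $\rho(\Phi\sigma)$ is the conjugate of $\rho(\Phi)\rho_0(\sigma)$ by $\exp(sN)$, with $s=t_\ell(\sigma)/(q-1)$. The operators $\rho(\Phi)\rho_0(\sigma)$ and $\rho(\Phi)$ have a common power, so they define the same grading. Now use \eqref{EqConj}.
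\end{proof}

\begin{lem}\label{LemResultant} Let $P\in\Z[T]$ be monic of degree $B$, with roots Weil numbers of weight at most $2i$. There is a positive integer $R\leq (2q^i)^{B^2}$, depending only on $P$ and $q$, such that $R\,\pr_j\in\Z[\Phi]$ for all $j$ whenever $P(\Phi)=0$ on $V$.
\end{lem}

\begin{proof} Write $P=\prod P_j$ by collecting the roots of each weight; then $P_j\in \Z[T]$. We have $\Res(P_j,P/P_j)=AP_j+A'P/P_j$ with $A,A'\in\Z[T]$, so that $\Res(P_j,P/P_j)\pr_j=(A'P/P_j)(\Phi)$. Take $R=\prod_j|\Res(P_j,P/P_j)|$. Up to sign, this is a product of at most $B^2$ differences of roots.
\end{proof}

\begin{lem}\label{LemInverse} For each $i$ there is an effectively computable integer $\gamma\geq 1$ with the following property. If $V$ is monodromy-pure, $V_j=0$ for $|j|>i$, and $c$ is a denominator for $(\Lambda,\Phi)$, then $(\gamma c)^\gamma\pr_j$ and $(\gamma c)^\gamma(N^j)^{-1}\pr_{-j}$ preserve $\Lambda$.
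\end{lem}

\begin{proof} The module $V$ is a sum of copies of $\mathrm{Sym}^s\Q_\ell^2$ with $s\leq i$. The enveloping algebra of $\mathfrak{sl}_2(\Q)$ surjects onto $\prod_{s\leq i}\End(\mathrm{Sym}^s\Q^2)$. So the operators in question are noncommutative polynomials in $N,H,N^+$ with rational coefficients, which depend only on $i$ and $j$.
\end{proof}

\section{Equal characteristic}

Let $F=\F_q(t)$. All cohomology groups are geometric, and all Frobenius elements are geometric.

\begin{definition} A pure system of weight $i\geq 0$ and rank $B$ is a family $(V_\ell)_{\ell\neq p}$ of continuous $B$-dimensional $\Q_\ell$-representations of $G_F$, each unramified almost everywhere, with the following property. For any $\ell,\ell'$, the characteristic polynomials of Frobenius on $V_\ell$ and $V_{\ell'}$ at almost all places agree, lie in $\Z[T]$, and have as roots Weil numbers of weight $i$.

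We say that the conductor is at most $\kappa$ if, for some $\ell$,
\[
\sum_x \deg(x)\big(B-\dim V_\ell^{I_x}+\Sw_xV_\ell\big)\leq\kappa\ .
\]
\end{definition}

We first record two consequences of Deligne's work.

\begin{lem}\label{LemL} Let $\G$ be a lisse $\Q_\ell$-sheaf, pure of weight $w$, on a smooth affine curve $U/\F_q$. The characteristic polynomial of Frobenius on $H^1_c(U,\G)$ has roots of weight at most $w+1$. It is determined by $w$ and $L(U,\G,T)$, and it is multiplicative in exact sequences. It lies in $\Z[T]$ if all local characteristic polynomials do.
\end{lem}

\begin{proof} We have $H^0_c=0$. By \cite[3.3.1, 1.4.3]{WeilII}, $H^1_c$ has weights at most $w+1$ and $H^2_c$ has weight $w+2$. So there is no cancellation in the cohomological expression for the $L$-function. The last assertion follows from Fatou's lemma on rational power series with integer coefficients.
\end{proof}

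\begin{lem}\label{LemLocal} Let $(V_\ell)$ be a pure system of weight $i$, and let $x$ be any place of $F$.
\begin{enumerate}
\item At $x$, each $V_\ell$ is monodromy-pure of weight $i$, and so is each $G_F$-subrepresentation.
\item The characteristic polynomials of inertia elements and of Frobenius elements at $x$ lie in $\Z[T]$ and do not depend on $\ell$. The weights lie in $[0,2i]$.
\item Whether $V_\ell$ is ramified at $x$ does not depend on $\ell$.
\end{enumerate}
\end{lem}

\begin{proof} Part (i) is \cite[1.8.4]{WeilII}. By \cite[Th\'eor\`eme 9.8]{DeligneConstantes}, see also \cite[Theorem 1.2]{LuZheng}, compatibility at almost all places implies that traces on each local Weil group are rational and independent of $\ell$.

It remains to see that the eigenvalues are algebraic integers. For inertia they are roots of unity. For Frobenius, we pass to a finite extension of $F$ and assume that $I_x$ acts unipotently. Then $V_\ell^{I_x}=\ker N$ embeds into $H^1_c(U,V_\ell)$ for $U$ small, so Lemma \ref{LemL} applies to its eigenvalues. The other eigenvalues arise from these through multiplication by nonnegative powers of $q$. In particular the weights are nonnegative, and they are symmetric about $i$. This proves (ii).

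For (iii), triviality of $\rho_0$ can be read off from (ii), and $N=0$ if and only if all weights equal $i$.
\end{proof}

The main theorem of this section is the following. Note that the bound does not depend on the lattice.

\begin{thm}\label{ThmEqual} Let $(V_\ell)$ be a pure system of weight $i$, rank $B\geq 1$ and conductor at most $\kappa$. Let $\Phi$ be a Frobenius at $t=0$. There is an integer
\[
c\leq q^{21(i+1)(\kappa+2)B^4}
\]
which is a denominator for $(\Lambda,\Phi)$, for every $\ell\neq p$ and every $G_F$-stable finitely generated $\Z_\ell$-submodule $\Lambda\subset V_\ell$.
\end{thm}

\begin{proof} We use the triple on $\Lambda[1/\ell]$ given by Lemma \ref{LemLocal} (i). Let $I$ be the inertia group at $0$.

{\it Step 1: $N$ and $H$.} Choose $\sigma\in I$ with $t_\ell(\sigma)=1$. Its eigenvalues are roots of unity of degree at most $B$ over $\Q$. A prime power dividing the order of such a root is at most $2B$. Therefore $\sigma^{(2B)!}=\exp((2B)!N)$, and the series for the logarithm shows that $B!(2B)!N$ preserves $\Lambda$. Let $R$ be given by Lemma \ref{LemResultant} for the characteristic polynomial of $\Phi$ on $V_\ell$. Then
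\[
c_0=B!\,(2B)!\,R\leq q^{(i+4)B^2}
\]
is independent of $\ell$, and $c_0N$ and $c_0H$ preserve $\Lambda$.

{\it Step 2: two polynomials.} Let $U\subset \PP^1$ be the complement of $0$, $\infty$ and the ramified places. It omits $s$ geometric points, with $2\leq s\leq\kappa+2$. As $\PP^1(\F_{q^s})$ has more than $s$ elements, $U$ has a closed point $y$ of degree $g\leq\kappa+2$. The sheaves
\[
\mathcal{V}_\ell=\End(V_\ell)^{\otimes 2}(-2i)
\]
on $U$ are pure of weight $4i$. Their local characteristic polynomials are independent of $\ell$. They lie in $\Z[T]$, because the inverse of a Frobenius eigenvalue $\alpha$ of $V_\ell$ at $x$ is $q^{-i\deg x}\bar\alpha$.

Let $P$ be the characteristic polynomial of Frobenius on $H^1_c(U,\mathcal{V}_\ell)$, and let $Q$ be that of the Frobenius at $y$ on $\mathcal{V}_\ell$. Both are monic, lie in $\Z[T]$, and are independent of $\ell$. The roots of $P$ have absolute value at most $q^{2i+1/2}$, and those of $Q$ have absolute value $q^{2ig}$. Hence
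\[
c_1=\big|P(q^{2i+2})\,Q(q^{(2i+1)g})\big|
\]
is a positive integer. At every place, $\Sw\mathcal{V}_\ell\leq 4B^3\Sw V_\ell$. The Grothendieck--Ogg--Shafarevich formula gives
\[
\deg P\leq B^4+(s-2)B^4+4B^3\kappa\leq 5(\kappa+1)B^4\ .
\]
As $\deg Q=B^4$, we get
\[
\log_q(c_0c_1)\leq (i+4)B^2+5(2i+3)(\kappa+1)B^4+(2i+2)(\kappa+2)B^4\ ,
\]
which is at most $21(i+1)(\kappa+2)B^4$.

{\it Step 3: $N^+$.} Let $b\geq 0$ be minimal such that $\theta=\ell^bc_0N^+$ lies in $\End(\Lambda)$. We show that $\ell^b$ divides $c_1$, so that $c=c_0c_1$ works. We may assume $b>0$. Then $\theta$ is not divisible by $\ell$. By Step 1 and Lemma \ref{LemTriple} (ii), $\theta$ is $I$-invariant modulo $\ell^b$, and $\Phi$ multiplies it by $q$.

Consider the lisse $\Z_\ell$-sheaf $\G=\End(\Lambda)^{\otimes 2}(-2i)$ on $U$. The tensor $\theta\otimes\theta$ gives an element of $(\G/\ell^b)^I$ of exact order $\ell^b$, on which Frobenius acts by $q^{2i+2}$. Let $j:U\to U\cup\{0\}$ be the inclusion. The curve $U\cup\{0\}$ is affine, so $j_\ast(\G/\ell^b)$ has no nonzero section with compact support. Thus the boundary map
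\[
(\G/\ell^b)^I\to H^1_c(U,\G/\ell^b)
\]
is injective. We obtain a class $\xi$ of exact order $\ell^b$ with $\Phi\xi=q^{2i+2}\xi$.

Now use the exact sequence
\[
0\to H^1_c(U,\G)/\ell^b\to H^1_c(U,\G/\ell^b)\to H^2_c(U,\G)\ .
\]
The last group is a quotient of $\G_{\bar y}(-1)$, compatibly with the Frobenius at $y$. As $\G[1/\ell]$ is a subquotient of $\mathcal{V}_\ell$, it is killed by $Q(q^{-g}\Phi^g)$. The group $H^1_c(U,\G)$ is torsion-free, because $H^0_c(U,\G/\ell)=0$. By Lemma \ref{LemL}, its characteristic polynomial divides $P$, so it is killed by $P(\Phi)$. It follows that $P(\Phi)Q(q^{-g}\Phi^g)\xi=0$. This says that $c_1\xi=0$.
\end{proof}

Our systems will come from intersection cohomology, which we index so that $\IH^i=H^i$ for smooth varieties.

\begin{prop}\label{PropIH} Let $\mathcal{Z}_0\subset\PP^s\times\PP^1$ be defined over $\F_q$ by at most $s'$ equations, of degree at most $d$ in each set of variables. Let $Z$ be an irreducible component of its generic fibre over $\PP^1$. Then the $\IH^i(Z_{\bar F},\Q_\ell)$ form a pure system of weight $i$. Its rank and conductor are at most $(2d)^C$, where $C$ is effectively computable from $s$ and $s'$.
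\end{prop}

\begin{proof} Let $\mathcal{Z}$ be the closure of $Z$, and let $V_\ell=\IH^i(Z_{\bar F},\Q_\ell)$. By generic base change, $V_\ell$ is unramified at almost all places $y$, with stalk $\IH^i(\mathcal{Z}_{\bar y},\Q_\ell)$. For a proper equidimensional scheme over a finite field, $\IH^i$ is pure of weight $i$, \cite[5.3]{BBD}, and its characteristic polynomial lies in $\Z[T]$ and is independent of $\ell$, \cite[Theorem 1]{Fujiwara}. So we have a pure system.

For a constructible complex $A$ on $\PP^a$ over an algebraically closed field, let $\mathrm{cx}(A)$ be the maximum, over $0\leq a'\leq a$, of the sum of the Betti numbers of its restriction to a generic linear $\PP^{a'}$. We use two facts.
\begin{enumerate}
\item The sum of $\mathrm{cx}(A')$, over all Jordan--H\"older factors $A'$ of all perverse cohomology sheaves of $A$, is at most $C_a\,\mathrm{cx}(A)$. Here $C_a$ is effective and depends only on $a$, \cite[Theorem 6.15]{SFFK}.
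\item If a closed subscheme of $\mathbb{A}^a$ is defined by $a''$ equations of degree at most $d$, then the sum of its compactly supported Betti numbers is at most $6\cdot 2^{a''}(a''d+3)^{a+1}$, \cite{Katz}.
\end{enumerate}
The intersection complex of each irreducible component of a variety is a Jordan--H\"older factor of a perverse cohomology sheaf of the constant sheaf. We apply this to the geometric generic fibre of $\mathcal{Z}_0$, and to $\mathcal{Z}_{0,\bar\F_q}$ in the Segre embedding. It follows that $\dim \IH^\ast(Z_{\bar F})$ and $\dim\IH^\ast(\mathcal{Z}_{\bar\F_q})$ are at most $(2d)^{C'}$, with $C'$ effective.

This bounds the rank $B$. The conductor equals $2B-\chi(\PP^1,j_\ast V_\ell)$, where $j$ is the inclusion of the unramified locus. By the decomposition theorem, \cite[5.3.8, 5.4.5]{BBD}, $H^1(\PP^1,j_\ast V_\ell)$ is a direct summand of $\IH^{i+1}(\mathcal{Z}_{\bar\F_q})$. So the conductor is at most $3(2d)^{C'}$.
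\end{proof}

\section{Tubular neighborhoods}

From now on, $k$ is a finite extension of $\Q_p$, with ring of integers $\OO_k$ and uniformizer $\varpi$. Let $X=X_\Sigma$ be projective and smooth of dimension $n+r$. Over $\OO_k$, it is covered by the charts $\Spec \OO_k[x_1,\ldots,x_{n+r}]$ attached to the maximal cones. The corresponding closed unit polydiscs cover $X_k^\ad$. On each chart $\OO(D_j)$ is generated by a monomial, which we use to regard sections as functions.

Let $f_j\in H^0(X_{\OO_k},\OO(D_j))$, $j=1,\ldots,r$. We assume that their reduced zero locus $Y\subset X_k$ is smooth of dimension $n$.

\begin{definition}\label{DefDepth} The sections $f_1,\ldots,f_r$ have depth at most $m$ if there are a coherent ideal $J$ on $X_{\OO_k}$, whose generic fibre is the ideal of $Y$, and integers $v,w\geq 0$, $a\geq 1$ with $a(2v+1)+w\leq m$, such that the following holds on every chart.
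\begin{enumerate}
\item The element $\varpi^v$ lies in the ideal generated by $J$ and all products $u\delta$. Here $\delta$ is an $r\times r$ Jacobian minor of some $g_1,\ldots,g_r\in J$, and $u$ is a function with $uJ\subset (g_1,\ldots,g_r)$.
\item We have $\varpi^wJ^a\subset(f_1,\ldots,f_r)$.
\end{enumerate}
\end{definition}

\begin{rem}\label{RemDepth} The depth is finite: (i) holds for some $v$ because $Y$ is smooth, and (ii) holds for some $a,w$ by the Nullstellensatz. If the $f_j$ define $Y$ as a scheme, one can take $J=(f_1,\ldots,f_r)$, $g_j=f_j$, $u=a=1$ and $w=0$, which gives $m=2v+1$.

For a hypersurface in projective space, one can take for $v$ the valuation of the discriminant. Indeed, on a standard chart the universal polynomial and its partial derivatives generate a prime ideal, as one can solve for the constant and linear coefficients. The discriminant vanishes on its zero locus, and so lies in this ideal.
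\end{rem}

Fix data as in the definition. Put $\epsilon=\varpi^{2v+1}$, and let $\tilde Y\subset X_k^\ad$ be the quasicompact open subset on which $|h|\leq|\epsilon|$ for all local sections $h$ of $J$.

\begin{prop}\label{PropTube} The subset $\tilde Y$ contains all points at which $|f_j|\leq|\varpi|^m$ for every $j$. For all $\ell\neq p$ and $b\geq 1$, restriction is an isomorphism
\[
H^\ast(\tilde Y_{\C_p},\Z/\ell^b)\cong H^\ast(Y^\ad_{\C_p},\Z/\ell^b)\ .
\]
\end{prop}

\begin{proof} The first assertion follows from (ii). By (i), $\tilde Y$ is covered by finitely many subsets $W_\alpha$, each defined inside one of the unit polydiscs by an inequality $|u\delta|\geq|\varpi|^v$. By the spectral sequence of this cover, it is enough to treat the inclusion $Y^\ad\cap W\subset\tilde Y\cap W$, where $W$ is an intersection of one or more $W_\alpha$.

Let $\mathbb{B}$ be the closed unit disc, with coordinate $\lambda$. We construct a map
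\[
(\tilde Y\cap W)\times\mathbb{B}\to\tilde Y\cap W\ ,\quad (x,\lambda)\mapsto x_\lambda\ ,
\]
which is the identity for $\lambda=1$ and a retraction onto $Y^\ad\cap W$ for $\lambda=0$. This suffices, as taking the product with $\mathbb{B}$ does not change \'etale cohomology with coefficients prime to $p$, \cite{Huber}.

The source is a smooth affinoid $\Spa(S,S^+)$, so $S^+$ is $\varpi$-adically complete. Choose one $W_\alpha$ occurring in $W$, with its chart and its data $g=(g_1,\ldots,g_r)$, $u$, $\delta$. Let $x\in (S^+)^{n+r}$ be the tautological point. After renumbering, $\delta=\det A$, where $A$ is the Jacobian matrix of $g$ in $x_1,\ldots,x_r$. We evaluate $A$ and $\delta$ at $x$, and put $\eta=\epsilon/\delta$. Since $\varpi^v/(u(x)\delta)\in S^+$, we have
\[
\eta\in\varpi^{v+1}u(x)S^+\ ,\quad \eta/\delta\in\varpi S^+\ .
\]
We look for $x_\lambda=x+\eta z$, with $z\in (S^+)^r\times\{0\}$, such that $g(x_\lambda)=\lambda g(x)$. By Taylor's formula,
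\[
g(x+\eta z)=g(x)+\eta Az+\eta^2E(z)\ ,
\]
where $E$ is polynomial over $S^+$ and $E(0)=0$. With $A'$ the adjugate of $A$, the equation becomes
\[
z+(\eta/\delta)A'E(z)=(\lambda-1)A'g(x)/\epsilon\ .
\]
The right-hand side is integral, so there is a unique solution by the contraction principle. It vanishes where $\lambda=1$ or $g(x)=0$.

We have $x_\lambda\equiv x$ modulo $\varpi^{v+1}$. Membership in any $W_\beta$ depends only on the reduction of a point modulo $\varpi^{v+1}$, so $x_\lambda$ lies in $W$. Next, let $h\in J$, and write $uh=\sum a_jg_j$. Then
\[
(uh)(x_\lambda)=\lambda\sum a_j(x_\lambda)g_j(x)\equiv\lambda\,(uh)(x)\mod \eta\epsilon S^+\ ,
\]
and hence $(uh)(x_\lambda)\in u(x)\epsilon S^+$. Also $u(x_\lambda)\in u(x)(1+\varpi S^+)$, and $u(x)$ is invertible in $S$. Thus $h(x_\lambda)\in\epsilon S^+$, which means that $x_\lambda$ lies in $\tilde Y$. For $\lambda=0$, the first equality gives $h(x_0)=0$, so $x_0$ lies in $Y^\ad$.
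\end{proof}

\section{Toric varieties: Approximation}

Let $K$ be the completion of $k(\varpi^{1/p^\infty})$, and let $t=\varpi^\flat$. Its tilt $K^\flat$ is the completed perfection of $\F_q((t))$. We recall what we need from \cite[Theorem 8.5, Proposition 8.6]{Scholze}. There is a projection
\[
\pi:X_{K^\flat}^\ad\to X_K^\ad
\]
of topological spaces and of \'etale topoi. It restricts to a morphism of \'etale topoi over any open subset of the target. After base change to $\C_p^\flat$ and $\C_p$, it is equivariant for $G=G_K=G_{K^\flat}$, and it induces an isomorphism on the $\Z/\ell^b$-cohomology of $X$. It is defined by identifying $X^\ad_{K^\flat}$ with its perfection, untilting, and projecting to $X_K^\ad$. Under untilting, $(\chi^u)^\sharp=\chi^u$ for monomials.

\begin{lem}\label{LemApprox} Let $D$ be a torus-invariant divisor, $f\in H^0(X_{\OO_k},\OO(D))$ and $m\geq 1$. Put $\nu=\lfloor m/e\rfloor$. There is a section
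\[
h\in H^0(X_{\F_q[t]},\OO(p^\nu D))\ ,
\]
of degree at most $mp^\nu$ in $t$, such that for all $x\in X_{K^\flat}^\ad$,
\[
|h(x)|\leq|t|^{mp^\nu}\quad\Longrightarrow\quad|f(\pi(x))|\leq|\varpi|^m\ .
\]
\end{lem}

\begin{proof} For a perfect $\F_q$-algebra $R$, let $\W(R)=W(R)\otimes_{W(\F_q)}\OO_k$. Its elements have unique expansions $\sum_{j\geq 0}\varpi^j[a_j]$. Let $M$ be the character lattice, and let $\Pi\subset M\otimes\mathbb{R}$ be the convex polytope of $D$, so that $f=\sum_{u\in\Pi\cap M}f_u\chi^u$ with $f_u\in\OO_k$. Take $R=\F_q[t^{1/p^\infty}][M[1/p]]$. Define $F_s,G_s\in\W(R)$ and $g_s\in R$ recursively by
\[
F_0=\sum f_u[\chi^u]\ ,\quad F_s=[g_s]+\varpi G_s\ ,\quad F_{s+1}=[g_s]+[t]G_s\ .
\]
We show that $h=g_m^{p^\nu}$ has the required properties.

{\it The degrees.} Let $R_{\mu,s}\subset R$ be the $\F_q$-span of the $t^a\chi^u$ with $a\in p^{-\mu}\Z\cap[0,s]$ and $u\in p^{-\mu}M\cap\Pi$. Call $\varpi^j[a]$ an $s$-admissible term of level $j$ if $a\in R_{\lfloor (j+s)/e\rfloor,s}$. We claim that a sum of $s$-admissible terms, finitely many of each level, has an expansion consisting of $s$-admissible terms.

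Indeed,
\[
[a]+[a']=[a+a']+\sum_{i\geq 1}p^i\big[S_i(a,a')^{1/p^i}\big]\ ,
\]
where $S_i$ is a homogeneous polynomial of degree $p^i$ over $\F_p$. If $a,a'\in R_{\mu,s}$, then $S_i(a,a')^{1/p^i}\in R_{\mu+i,s}$, by convexity of $[0,s]\times\Pi$. Moreover, $p^i=\sum_{j\geq ei}\varpi^j[\gamma_j]$ with $\gamma_j\in\F_q$. So two admissible terms of the same level can be replaced by one, at the cost of admissible terms of higher levels. Doing this level by level proves the claim.

By the claim, the expansion of $F_0$ is $0$-admissible. If that of $F_s$ is $s$-admissible, then $[g_s]$ and the terms of $[t]G_s$ are $(s+1)$-admissible, and hence so is the expansion of $F_{s+1}$. Thus $g_m\in R_{\nu,m}$. Therefore $h$ is a section of $\OO(p^\nu D)$ over $\F_q[t]$, of degree at most $mp^\nu$ in $t$.

{\it The estimate.} Choose a chart whose unit polydisc contains $x$, and divide everything by the monomial generating $\OO(D)$ there. Let $(L,L^+)$ be the completed residue field of the point of the perfectoid toric variety over $K$ corresponding to $x$. By \cite[Corollary 6.7]{Scholze}, it is perfectoid. Evaluation at $x$ sends $g_s$ to the valuation ring $L^{\flat+}$, and $F_s,G_s$ to $\W=\W(L^{\flat+})$. We keep the same names. The $\OO_k$-algebra map
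\[
\W\to L^+\ ,\quad \sum\varpi^j[a_j]\mapsto\sum\varpi^ja_j^\sharp
\]
sends $[t]$ to $\varpi$. So it sends every $F_s$ to $f(\pi(x))$. It suffices to show that $|g_m|\leq|t|^m$ implies $F_m\in[t^m]\W$.

Note that $F_s\in[y]\W$ if and only if $|g_s|\leq|y|$ and $G_s\in[y]\W$. We prove $F_s\in[t^s]\W$ by induction on $s\leq m$. Assume this for some $s<m$. If $|g_s|\leq|t|^{s+1}$, then $F_{s+1}\in[t^{s+1}]\W$, as required. Otherwise, put $y=g_s$. Then $F_{s+1}\in[y]\W$ and $|g_{s+1}|=|y|$. These two properties pass from any index $s'$ to $s'+1$, because $[t]G_{s'}\in[ty]\W$. So $|g_m|=|y|>|t|^{s+1}\geq|t|^m$, which contradicts the assumption.
\end{proof}

\section{The weight-monodromy conjecture}

We are now in the situation of Theorem \ref{ThmMain}. Put $n=\dim Y$ and $\nu=\lfloor m/e\rfloor$. Fix an ample torus-invariant divisor $L$ which gives a projectively normal embedding $X\subset\PP^s$, and such that all $\OO(L-D_j)$ are globally generated. This choice, and a set of binomial equations for $X$, depend only on $\Sigma$ and the $D_j$. Degrees of subvarieties are taken with respect to $L$.

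The group $G$ is a subgroup of $G_k$, and it is also a decomposition group of $F=\F_q(t)$ at $t=0$. As $K$ is the completion of a totally ramified extension of $k$ of degree $p^\infty$, the group $G$ contains a Frobenius $\Phi$ of $G_k$, and the two characters $t_\ell$ of its inertia group agree up to a unit. So the triple attached to $\Phi$ can be computed on either side.

Let $h_j$ be sections of $\OO(p^\nu D_j)$ over $\F_q[t]$ which satisfy the implication of Lemma \ref{LemApprox} for $f_j$. Let $Z_0\subset X_F$ be their common zero locus. For a proper variety $Z$ of pure dimension $n$, we write $\int_Z:H^{2n}(Z,\Z_\ell)\to\Z_\ell(-n)$ for the sum of the trace maps of its reduced geometric components. We put $\deg Z=\int_ZL^n$.

\begin{prop}\label{PropTransfer} The scheme $Z_0$ is nonempty and of pure dimension $n$. Let $Z$ be an irreducible component. Then
\[
0<\deg Z\leq p^{\nu r}(D_1\cdots D_r\cdot L^n)\ .
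\]
For each $\ell\neq p$, there is a $G$-equivariant ring homomorphism
\[
\varphi:H^\ast(Y_{\bar k},\Z_\ell)\to H^\ast(Z_{\bar F},\Z_\ell)
\]
with $\int_Z\circ\,\varphi=\lambda_\ell\int_Y$, where $\lambda_\ell$ divides $\deg Z$ in $\Z_\ell$.
\end{prop}

\begin{proof} The number $D_1\cdots D_r\cdot L^n$ does not depend on the base field. Over $k$, it is a positive multiple of $\deg Y$. Hence the $h_j$ have a common zero, and each component $Z$ of $Z_0$ has dimension $n'\geq n$.

By Lemma \ref{LemApprox} and Proposition \ref{PropTube}, $Z^\ad_{K^\flat}$ lies in $\pi^{-1}(\tilde Y_K)$. With coefficients $\Z/\ell^b$, we get
\[
H^\ast(Y^\ad_{\C_p})\cong H^\ast(\tilde Y_{\C_p})\to H^\ast(\pi^{-1}(\tilde Y_K)_{\C_p^\flat})\to H^\ast(Z^\ad_{\C_p^\flat})\ .
\]
The comparison with algebraic cohomology, \cite[Theorem 3.8.1]{Huber}, and passage to the limit give $\varphi$. By construction, $\varphi(y|_Y)=(\pi^\ast y)|_Z$ for $y\in H^\ast(X_{\C_p},\Z_\ell)$.

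Trivialize the Tate twists. As $\pi^\ast$ is bijective, there is a class $y$ with $\pi^\ast y=L^{n'}$. Its restriction to $Y$ is nonzero, since $L^{n'}|_Z\neq 0$. Hence $n'=n$. Thus the divisors of the $h_j$ intersect properly, which bounds $\deg Z$. Finally, $\int_Y$ is an isomorphism. This defines $\lambda_\ell$, and $\deg Z=\lambda_\ell\int_Yy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}] Take the $h_j$ provided by Lemma \ref{LemApprox}, and a component $Z$ of $Z_0$. Inside $X\subset\PP^s$, the scheme $Z_0$ is cut out by the products $h_j\chi^{p^\nu}$, where $\chi$ runs through the monomial basis of $H^0(X,\OO(L-D_j))$. They lift to forms of degree $p^\nu$ on $\PP^s$, of degree at most $mp^\nu$ in $t$. The number of equations depends only on $\Sigma$ and the $D_j$.

By Proposition \ref{PropIH}, the $\IH^i(Z_{\bar F},\Q_\ell)$ form a pure system of weight $i$, with rank and conductor at most $(2mp^\nu)^{C_1}$. Let $c_i$ be the integer which Theorem \ref{ThmEqual} attaches to it and to $\Phi$; we take $c_i=1$ if the rank is zero. Then $\log_qc_i\leq(2mp^\nu)^{C_2}$. Both constants are effective, and depend only on $\Sigma$ and the $D_j$.

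Fix $\ell$ and $i$. Let $\Lambda=H^i(Y_{\bar k},\Z_\ell)/\mathrm{torsion}$, and let $\Lambda'$ be the image of $H^i(Z_{\bar F},\Z_\ell)$ in $\IH^i(Z_{\bar F},\Q_\ell)$. It is finitely generated and stable under $G_F$, so $c_i$ is a denominator for $(\Lambda',\Phi)$. We have the map $\varphi:\Lambda\to\Lambda'$. The pairing $\int_Za\cup a'$ on cohomology is induced by the Poincar\'e pairing on intersection cohomology. Therefore $a\mapsto\int_Za\cup\varphi(-)$ defines a $G$-equivariant map
\[
\psi:\Lambda'\to\Hom\big(H^{2n-i}(Y_{\bar k},\Z_\ell),\Z_\ell(-n)\big)=\Lambda\ ,
\]
where the equality is Poincar\'e duality for $Y$. As $\varphi$ is multiplicative, $\psi\varphi=\lambda_\ell$.

In particular, $\Lambda[1/\ell]$ is a direct summand of $\Lambda'[1/\ell]$. By Lemma \ref{LemTriple} (i), it is monodromy-pure of weight $i$. Moreover, if $x$ is one of its operators $N,H,N^+$, and $x'$ is the corresponding operator on $\Lambda'[1/\ell]$, then
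\[
\lambda_\ell\, c_i\,x=\psi\circ(c_ix')\circ\varphi\ .
\]
The right-hand side preserves $\Lambda$. So $c_i\deg Z$ is a denominator for $(\Lambda,\Phi)$. By Lemma \ref{LemTriple} (iii), we can take
\[
c=(q-1)^2\,\deg Z\,\prod_{i=0}^{2n}c_i\ .
\]
This integer is independent of $\ell$ and satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorModL}] By Lemma \ref{LemLocal} (ii) and the preceding proof, $V_j=0$ for $|j|>i$. Apply Lemma \ref{LemInverse} with $2n$ in place of $i$, and replace $c$ by $(\gamma c)^\gamma$. If $\ell\nmid c$, then the $\pr_j$ preserve $\Lambda$, and $N^j:\Lambda\cap V_j\to\Lambda\cap V_{-j}$ is bijective. These properties persist modulo $\ell$, and they characterize the monodromy filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}] If $p\nmid\Delta$, then $Y$ has good reduction and the triple is zero. Otherwise, let $v=v_p(\Delta)$. By Remark \ref{RemDepth}, we can take $m=3v$, and then $mp^m\leq p^{2m}\leq|\Delta|^6$. Theorem \ref{ThmMain} gives a denominator $c_p$ at $p$ with $\log c_p\leq(2|\Delta|^6)^C\log p$. Take $c=\prod_{p\mid\Delta}c_p$, and use $\sum_{p\mid \Delta}\log p\leq\log|\Delta|$.
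\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSummand}] The implication in Lemma \ref{LemApprox} is unaffected if we add to $h_j$ any form with coefficients in $t^{mp^\nu}\F_q[t]$. The resulting tuples of forms are Zariski dense among all tuples over $F$. By Bertini's theorem, we can therefore assume that $Z_0=Z$ is a smooth complete intersection. Then $\deg Z=p^{\nu r}\deg Y$.

Take for $L$ a hyperplane. The class $y$ in the proof of Proposition \ref{PropTransfer} generates $H^{2n}(\PP^{n+r},\Z_\ell)$, so $\int_Yy$ is a unit times $\deg Y$. Hence $\lambda_\ell$ is a unit for all $\ell\neq p$. The cohomology groups of $Y$ and $Z$ are torsion-free, and $\lambda_\ell^{-1}\psi$ is an equivariant left inverse of $\varphi$.
\end{proof}

\section{Large residue characteristic}\label{SecLarge}

Finally, we discuss the true size of the denominators.

\begin{example} Let $Y$ be a Tate curve whose parameter has valuation $v$. It has a Weierstrass equation whose discriminant has valuation $v$. On $H^1(Y_{\bar k},\Z_\ell)$, the operator $N$ is divisible by $v$, and $N^+N$ has trace $1$. So an integer which is a denominator for all $\ell\neq p$ is divisible by the prime-to-$p$ part of $v$.
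\end{example}

For hypersurfaces and almost all $p$, polynomial growth is also an upper bound. The argument is the usual comparison with topological monodromy through Abhyankar's lemma.

\begin{prop} For given $n$ and $d$, there are constants $p_0$ and $C$ with the following property. Let $p>p_0$, and let $Y\subset\PP^{n+1}_k$ be a smooth hypersurface, given by an integral form of degree $d$ whose discriminant has valuation $v$. Then some integer $c\leq(q(v+1))^C$ is a denominator for $H^n(Y_{\bar k},\Z_\ell)$ for all $\ell\neq p$.
\end{prop}

\begin{proof} Let $S$ be the affine space of forms over $\Z$, and let $U\subset S$ be the complement of the discriminant. By Hironaka's theorem, for suitable $p_0$ there is a proper map $S'\to S$ over $\Z[1/p_0!]$ which is an isomorphism over $U$, with $S'$ smooth and $S'\setminus U$ a relative strict normal crossings divisor. Let $B$ be the middle Betti number. Along each connected stratum of this divisor over $\C$, the topological local monodromy is given by commuting quasi-unipotent matrices in $\mathrm{GL}_B(\Z)$. The logarithms $N_\alpha$ of their unipotent parts form a finite list of rational matrices. Let $D$ be a common denominator.

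The equation of $Y$ lifts to an $\OO_k$-point of $S'$. It meets the boundary components through its closed point with multiplicities $a_\alpha$, and $\sum a_\alpha\leq v$. The generic points of these components have characteristic $0$, so the middle cohomology sheaf of the universal hypersurface is tamely ramified along them. By Abhyankar's lemma, \cite[Exp.~XIII, 5.3]{SGA1}, its monodromy on the strict henselization at the closed point factors through the Kummer covers of the local equations. It can therefore be computed at a point of characteristic $0$ of the same stratum. Hence, for a suitable basis of $\Lambda=H^n(Y_{\bar k},\Z_\ell)$ and a suitable generator of $\Z_\ell(1)$, we have $N=\sum a_\alpha N_\alpha$.

Thus $\ad(DN)$ is an integer matrix of size $B^2$, independent of $\ell$, with entries $O(v)$. Let $\mu$ be the absolute value of a nonzero minor of maximal size, with $\mu=1$ if the matrix is zero. Then $\mu=O((v+1)^{B^2})$, and $\mu$ kills the torsion in the cokernel of $\ad(DN)$ on $\End(\Lambda)$.

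By \cite[Theorem B]{Ochiai}, the alternating trace of each positive power of $\Phi$ on $H^\ast(Y_{\bar k},\Q_\ell)$ is an integer independent of $\ell$. Outside the middle degree, the cohomology is that of projective space. So the characteristic polynomial of $\Phi$ on $\Lambda$ is rational and independent of $\ell$. By the proof of Theorem \ref{ThmMain}, the triple exists, and the roots of this polynomial are algebraic integers of weight at most $2n$. Let $R$ be given by Lemma \ref{LemResultant}.

The element $RH\in\End(\Lambda)$ lies in the image of $\ad\,N$ after inverting $\ell$. Hence there is some $x$ with $[x,N]=H$ and $\mu Rx\in\End(\Lambda)$. Its component of degree $2$ satisfies the same equation, so $N^+=\sum_j\pr_{j+2}\,x\,\pr_j$. Therefore $c=(q-1)^2D\mu R^3$ is a denominator for $\Lambda$.
\end{proof}

\end{document}
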